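\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\Smu}{\mathcal{S}_\mu}
\newcommand{\Imu}{\mathcal{I}_\mu}

\begin{document}

\title{A short proof of the Smoluchowski-Kramers approximation with
multiplicative noise in any spatial dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Salins' theorem that, as the mass tends to zero, the
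damped stochastic wave equation with multiplicative noise converges to the
stochastic heat equation in $L^p(\Omega:C([0,T]:L^2(D)))$, in every spatial
dimension. One energy identity for a scalar oscillator replaces the separate
treatment of low and high frequencies. One maximal inequality then gives both
well-posedness and convergence. The argument also yields a rate.
\end{abstract}

\section{Introduction}\label{S:intro}

Let $D\subset\mathbb{R}^d$ be a bounded open set. The displacement of a
randomly forced elastic medium in $D$, with mass density $\mu>0$ and unit
friction, is modeled by
\begin{equation}\label{eq:wave}
\begin{cases}
\mu\,\partial_t^2u^\mu+\partial_tu^\mu
 =\Delta u^\mu+b(t,x,u^\mu)+g(t,x,u^\mu)\,Q\,\partial_tw,\\
u^\mu|_{\partial D}=0,\qquad u^\mu(0)=u_0,\qquad\partial_tu^\mu(0)=v_0.
\end{cases}
\end{equation}
Here $w$ is a cylindrical Wiener process on $L^2(D)$, and $Q$ determines the
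spatial correlation of the noise. Dropping the inertial term leaves
\begin{equation}\label{eq:heat}
\begin{cases}
\partial_tu=\Delta u+b(t,x,u)+g(t,x,u)\,Q\,\partial_tw,\\
u|_{\partial D}=0,\qquad u(0)=u_0.
\end{cases}
\end{equation}
The Smoluchowski-Kramers approximation is the statement that $u^\mu\to u$ as
$\mu\to0$.

In finite dimensions the approximation goes back to Smoluchowski \cite{smol}
and Kramers \cite{kramers}; see Freidlin \cite{freidlin}. For \eqref{eq:wave},
Cerrai and Freidlin proved convergence in probability when the noise is
additive \cite{cf-add} or $d=1$ \cite{cf-mult}. Salins \cite{salins} treated
multiplicative noise for every $d$, under the conditions on $Q$ that Cerrai
\cite{cerrai} had used for \eqref{eq:heat}, and obtained
\begin{equation}\label{eq:limit}
\lim_{\mu\to0}\E\sup_{t\in[0,T]}|u^\mu(t)-u(t)|_{L^2(D)}^p=0.
\end{equation}
Han \cite{han} adapted the estimates of \cite{salins} to prove convergence in
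law for H\"older coefficients. Rates were recently found by Br\'ehier and Lei
\cite{bl} and, for irregular drifts, by Butkovsky, Gasteratos and Salins
\cite{bgs}; these two papers concern additive noise. Other extensions include
state-dependent friction \cite{cx} and singular equations \cite{zine}. The
proof in \cite{salins} is the only one we know of \eqref{eq:limit} in its full
generality.

That proof is built on the stochastic factorization formula. Factorization
needs the semigroup law, so it is carried out in phase space and involves the
velocity, which diverges as $\mu\to0$. To compensate, the overdamped modes and
the oscillating modes of both components are estimated separately. The
convergence of the stochastic convolutions then needs a further five-term
decomposition and a finite-dimensional truncation.

The present paper proves \eqref{eq:limit} without any of these steps. The
position $u^\mu$ solves a closed convolution equation. On an eigenfunction of
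$-\Delta$ with eigenvalue $\alpha$, the kernel of that equation is the
solution of $\mu f''+f'+\alpha f=0$, $f(0)=0$, $\mu f'(0)=1$. From one energy
identity we deduce that, for all $\mu,\alpha,t,h>0$,
\begin{gather*}
|f(t)|\le2,\qquad|f(t)|\le\frac1{\sqrt{\alpha t}},\qquad
|f(t+h)-f(t)|\le\sqrt{\frac ht},\\
|f(t)-e^{-\alpha t}|\le3\sqrt{\frac\mu t}.
\end{gather*}
By Kolmogorov's criterion, the first three bounds make the fixed point maps of
\eqref{eq:wave} and \eqref{eq:heat} contractions, uniformly in $\mu$. The
fourth shows that these maps converge, and so their fixed points converge.

The ingredients have precedents. The two unweighted energy identities that we
combine occur in the proof of \cite[Lemma 5.1]{salins}. Weighting the energy
by $t$ is a classical device in the decay theory of damped waves. After
rescaling time, the fourth bound is a weak form of the diffusion phenomenon
\cite{in,ch}, and energy methods for the deterministic small-mass limit can be
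found in \cite{is}. The proof of Lemma \ref{lem:noise} is the Parseval
argument of \cite{cerrai} and \cite[Lemma 6.1]{salins}. Applying Kolmogorov's
criterion to a stochastic convolution is standard \cite{walsh}. Increment
bounds uniform in $\mu$ were used for tightness in \cite{cf-add}, and a
quantitative comparison of the wave and heat semigroups underlies \cite{bl}.
Our contribution is the observation that one identity supplies all the kernel
bounds that multiplicative noise requires. No result of these papers is used
in the proofs.

Sections \ref{S:notation} and \ref{S:heat} set up the two equations, and
Section \ref{S:main} states the theorems. The energy identity is in Section
\ref{S:semigroup} and the maximal inequality is in Section \ref{S:conv}.
Well-posedness and convergence are deduced in Sections \ref{S:wp} and
\ref{S:limit}.

\section{Assumptions and notations}\label{S:notation}

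Let $H=L^2(D)$, let $A$ be the Dirichlet Laplacian, and let $\{e_k\}$ be an
orthonormal basis of $H$ with $Ae_k=-\alpha_ke_k$,
$0<\alpha_1\le\alpha_2\le\cdots$. The process $w$ is defined on a filtered
probability space satisfying the usual conditions. Our hypotheses are those of
\cite{salins}.

\begin{assumption}\label{A:bg}
The functions $b,g:[0,\infty)\times D\times\mathbb{R}\to\mathbb{R}$ are
measurable and, for some $C$ and all $t,x,u,v$,
\begin{gather*}
|b(t,x,u)-b(t,x,v)|+|g(t,x,u)-g(t,x,v)|\le C|u-v|,\\
|b(t,x,u)|+|g(t,x,u)|\le C(1+|u|).
\end{gather*}
\end{assumption}

\begin{assumption}\label{A:A}
For some $C$ and all $k$, $C^{-1}k^{2/d}\le\alpha_k\le Ck^{2/d}$ and
$|e_k|_{L^\infty}\le C$.
\end{assumption}

\begin{assumption}\label{A:Q}
$Qe_j=\lambda_je_j$ for a bounded sequence $\lambda_j\ge0$. If $d\ge2$, then
$\sum_j\lambda_j^q<\infty$ for some $q\in(2,\frac{2d}{d-2})$, where the right
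endpoint is $\infty$ when $d=2$.
\end{assumption}

The roughness of the noise is measured by
\[
\gamma_0=\frac12\quad\text{if }d=1,\qquad\qquad
\gamma_0=\frac{d(q-2)}{2q}\quad\text{if }d\ge2.
\]
The upper bound on $q$ says exactly that $\gamma_0<1$.

For $\delta\in\mathbb{R}$, $H^\delta$ is the completion of the span of
$\{e_k\}$ in the norm
$|u|_{H^\delta}^2=\sum_k\alpha_k^\delta\langle u,e_k\rangle^2$. We write $\LL$
for bounded operators and $\LL_2$ for Hilbert-Schmidt operators. The phase
space is $\HH=H\times H^{-1}$, with coordinate projections $\Pi_1,\Pi_2$. Let
$\Smu(t)$ be the $C_0$ semigroup on $\HH$ generated by
$(u,v)\mapsto(v,(Au-v)/\mu)$, and let $\Imu u=(0,u/\mu)$. For $u\in H$, put
$B(t,u)=b(t,\cdot,u(\cdot))$ and let $G(t,u)$ be multiplication by
$g(t,\cdot,u(\cdot))$. For an $H$-valued process $\varphi$ we abbreviate
\[
dZ_\varphi(s)=B(s,\varphi(s))\,ds+G(s,\varphi(s))Q\,dw(s).
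\]

\begin{definition}
A mild solution of \eqref{eq:wave} with data $z_0=(u_0,v_0)\in\HH$ is a
continuous adapted $\HH$-valued process $z^\mu=(u^\mu,v^\mu)$ such that for
each $t$, almost surely,
\begin{equation}\label{eq:wave-mild}
z^\mu(t)=\Smu(t)z_0+\int_0^t\Smu(t-s)\Imu\,dZ_{u^\mu}(s).
\end{equation}
\end{definition}

We fix an arbitrary $T>0$. Constants denoted by $C$ never depend on $\mu$ or
on the initial data. We use two textbook inequalities, both with $p>2$.

\medskip\noindent\emph{Burkholder-Davis-Gundy (BDG) inequality}
\cite[Theorem 4.36]{dpz}. If $\Psi$ is progressively measurable with values in
$\LL_2(H,H)$, then
\[
\E\Big|\int_0^T\Psi\,dw\Big|_H^p
\le C(p)\,\E\Big(\int_0^T\|\Psi(s)\|_{\LL_2(H,H)}^2\,ds\Big)^{p/2}.
\]

\noindent\emph{Kolmogorov's criterion} \cite[Theorem 3.3]{dpz}. If an
$H$-valued process satisfies $X(0)=0$ and $\E|X(t')-X(t)|_H^p\le M|t'-t|^2$ on
$[0,T]$, then it has a continuous modification, and
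$\E\sup_{t\le T}|X(t)|_H^p\le C(p,T)M$. (For the last bound, dyadic chaining
shows that the $L^p$ norm of the supremum is at most
$\sum_{n\ge0}(2^nMT^24^{-n})^{1/p}$.)

\section{Heat equation}\label{S:heat}

Let $S(t)e_k=e^{-\alpha_kt}e_k$. A mild solution of \eqref{eq:heat} is a
continuous adapted $H$-valued process $u$ such that for each $t$, almost
surely,
\begin{equation}\label{eq:heat-mild}
u(t)=S(t)u_0+\int_0^tS(t-s)\,dZ_u(s).
\end{equation}
We will solve \eqref{eq:heat-mild} together with \eqref{eq:wave-mild}, as the
case $\mu=0$. The following definition isolates the properties of $S$ that are
needed to estimate the integral.

\begin{definition}\label{D:parabolic}
Let $K(t)e_k=\kappa_k(t)e_k$, where each $\kappa_k:[0,T]\to\mathbb{R}$ is
continuous. We call $K$ \emph{parabolic with constant $L$} if, for all $k$ and
$0<t\le t'\le T$,
\begin{equation}\label{eq:parabolic}
|\kappa_k(t)|\le L,\qquad
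|\kappa_k(t)|\le\frac L{\sqrt{\alpha_kt}},\qquad
|\kappa_k(t')-\kappa_k(t)|\le L\sqrt{\frac{t'-t}t}.
\end{equation}
\end{definition}

Since $xe^{-2x}\le1$ and $(1-e^{-x})^2\le x$ for $x\ge0$, the heat semigroup
is parabolic with constant $1$.

\section{Main results}\label{S:main}

Assumptions \ref{A:bg}--\ref{A:Q} are in force from now on. The next two
theorems contain Theorems 4.1 and 4.2 of \cite{salins}.

\begin{theorem}\label{T:wp}
Let $(u_0,v_0)\in\HH$ and $\mu>0$. Equations \eqref{eq:wave} and
\eqref{eq:heat} have unique mild solutions $z^\mu$ and $u$. For every
$p\in[1,\infty)$, they belong to $L^p(\Omega:C([0,T]:\HH))$ and
$L^p(\Omega:C([0,T]:H))$ respectively.
\end{theorem}

This is proved in Section \ref{S:wp}.

\begin{theorem}[Smoluchowski-Kramers approximation]\label{T:main}
For every $(u_0,v_0)\in\HH$, $T>0$ and $p\in[1,\infty)$,
\begin{equation}\label{eq:main}
\lim_{\mu\to0}\E\sup_{t\in[0,T]}|u^\mu(t)-u(t)|_H^p=0.
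\end{equation}
More precisely, if $0<\theta<(1-\gamma_0)/2$, there is a constant $C$,
independent of $\mu>0$, $u_0$ and $v_0$, such that
\begin{equation}\label{eq:rate}
\Big(\E\sup_{t\in[0,T]}|u^\mu(t)-u(t)|_H^p\Big)^{1/p}
\le C\big(\mu^\theta(1+|u_0|_H)+\eta_\mu\big),
\end{equation}
where
\[
\eta_\mu=\Big(\sum_k\min\{1,\mu\alpha_k\}\langle u_0,e_k\rangle^2\Big)^{1/2}
+\sqrt\mu\,|v_0|_{H^{-1}}.
\]
\end{theorem}

This is proved in Section \ref{S:limit}. If $u_0\in H^{2\theta}$, the right
side of \eqref{eq:rate} is $O(\mu^\theta)$. For space-time white noise in
$d=1$ every $\theta<1/4$ is allowed. The same range is obtained in \cite{bl}
for additive noise, with the supremum outside the expectation.

\section{Estimates on the wave equation semigroup $\Smu(t)$}\label{S:semigroup}

Fix $\mu>0$ and let $f_k$ solve
\begin{equation}\label{eq:ode}
\mu f_k''+f_k'+\alpha_kf_k=0,\qquad f_k(0)=0,\qquad f_k'(0)=1/\mu.
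\end{equation}
Put $y_k=f_k+\mu f_k'$, so that $y_k'=-\alpha_kf_k$. Then $y_k$ and $\mu f_k$
solve the differential equation in \eqref{eq:ode} with initial data $(1,0)$
and $(0,1)$. Therefore
\begin{gather}
\Pi_1\Smu(t)z_0=\sum_k\big(y_k(t)\langle u_0,e_k\rangle
+\mu f_k(t)\langle v_0,e_k\rangle\big)e_k,\label{eq:free}\\
\Smu(t)\Imu e_k=\big(f_k(t)e_k,\,f_k'(t)e_k\big).\label{eq:kernel}
\end{gather}
We write $F_\mu(t)=\Pi_1\Smu(t)\Imu$, so that $F_\mu(t)e_k=f_k(t)e_k$. In the
proofs of this section the index $k$ is omitted.

\begin{lemma}\label{lem:energy}
For all $k$ and $t\ge0$,
\begin{multline}\label{eq:energy}
y_k(t)^2+\mu\alpha_kf_k(t)^2
+(\mu+2t)\big(\mu f_k'(t)^2+\alpha_kf_k(t)^2\big)\\
+4\int_0^tsf_k'(s)^2\,ds=2.
\end{multline}
In particular, $F_\mu$ is parabolic with constant $2$ for every $\mu>0$.
\end{lemma}

\begin{proof}
Let $E=\mu(f')^2+\alpha f^2$. By \eqref{eq:ode},
\[
E'=-2(f')^2,\qquad
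(y^2+\mu\alpha f^2)'=-2\alpha f\,(y-\mu f')=-2\alpha f^2.
\]
The left side of \eqref{eq:energy} therefore has derivative
\[
-2\alpha f^2+2E-2(\mu+2t)(f')^2+4t(f')^2=0,
\]
and its value at $t=0$ is $1+\mu E(0)=2$.

All terms in \eqref{eq:energy} are nonnegative. Hence
$f^2\le2y^2+2(\mu f')^2\le4$ and $\alpha tf(t)^2\le1$. By the Cauchy-Schwarz
inequality, for $0<t\le t'$,
\[
|f(t')-f(t)|^2\le\frac{t'-t}t\int_t^{t'}sf'(s)^2\,ds\le\frac{t'-t}{2t}.
\qedhere
\]
\end{proof}

We also read off from \eqref{eq:energy} that
\begin{equation}\label{eq:readoff}
|y_k|\le\sqrt2,\qquad\mu\alpha_kf_k^2\le1,\qquad
|\mu f_k'(t)|\le\min\big\{\sqrt2,\sqrt{\mu/t}\big\}.
\end{equation}

\begin{lemma}\label{lem:compare}
For all $k$ and $t>0$,
\begin{gather}
|f_k(t)-e^{-\alpha_kt}|\le3\sqrt{\mu/t},\label{eq:f-conv}\\
|\Pi_1\Smu(t)z_0-S(t)u_0|_H\le3\eta_\mu.\label{eq:data-conv}
\end{gather}
\end{lemma}

\begin{proof}
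We have $y'=-\alpha y+\alpha\mu f'$ and $y(0)=1$. Variation of constants and
\eqref{eq:readoff} give
\begin{equation}\label{eq:y-conv}
|y(t)-e^{-\alpha t}|\le\int_0^t\alpha e^{-\alpha(t-s)}\sqrt{\frac\mu s}\,ds
\le2(1-e^{-\alpha t})\sqrt{\frac\mu t}.
\end{equation}
The second step is Chebyshev's integral inequality: the mean over $(0,t)$ of
an increasing function times a decreasing function is at most the product of
their means. Since $|f-y|=|\mu f'|\le\sqrt{\mu/t}$, \eqref{eq:f-conv} follows.

Inserting $1-e^{-\alpha t}\le\sqrt{\alpha t}$ in \eqref{eq:y-conv} and
recalling that $|y|\le\sqrt2$, we get
$|y(t)-e^{-\alpha t}|\le3\min\{1,\sqrt{\mu\alpha}\}$. Also
$|\mu f|\le\sqrt{\mu/\alpha}$ by \eqref{eq:readoff}. Now \eqref{eq:data-conv}
follows from \eqref{eq:free}.
\end{proof}

\section{Regularity of the stochastic convolution}\label{S:conv}

We first show that the noise costs less than one spatial derivative.

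\begin{lemma}\label{lem:noise}
Let $\gamma\in(\gamma_0,1)$. The maps $B(t,\cdot):H\to H^{-\gamma}$ and
$G(t,\cdot)Q:H\to\LL_2(H,H^{-\gamma})$ are Lipschitz and of linear growth,
uniformly in $t$.
\end{lemma}

\begin{proof}
By Assumption \ref{A:bg}, $u\mapsto b(t,\cdot,u(\cdot))$ and
$u\mapsto g(t,\cdot,u(\cdot))$ have these properties as maps from $H$ to $H$.
As $H$ embeds in $H^{-\gamma}$, it remains to prove that
\[
N:=\sum_j|\lambda_j\phi e_j|_{H^{-\gamma}}^2\le C|\phi|_H^2
\qquad\text{for }\phi\in H.
\]
We have $N=\sum_{j,k}\lambda_j^2\alpha_k^{-\gamma}c_{jk}$, where
$c_{jk}=\langle\phi e_j,e_k\rangle^2=c_{kj}$. By Parseval's identity,
$\sum_kc_{jk}=|\phi e_j|_H^2\le|e_j|_{L^\infty}^2|\phi|_H^2$. If $d=1$, this
gives
\begin{equation}\label{eq:noise1}
N\le|\phi|_H^2\,\sup_j\lambda_j^2\,\sum_k\alpha_k^{-\gamma}|e_k|_{L^\infty}^2.
\end{equation}
If $d\ge2$, Young's inequality
$\lambda_j^2\alpha_k^{-\gamma}\le\lambda_j^q+\alpha_k^{-\gamma q/(q-2)}$ gives
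\begin{equation}\label{eq:noise2}
N\le|\phi|_H^2\Big(\sum_j\lambda_j^q|e_j|_{L^\infty}^2
+\sum_k\alpha_k^{-\gamma q/(q-2)}|e_k|_{L^\infty}^2\Big).
\end{equation}
The series converge by Assumptions \ref{A:A} and \ref{A:Q}: in both cases the
terms of the series in $k$ are $O(k^{-\gamma/\gamma_0})$.
\end{proof}

The next theorem is our only estimate on convolutions. The parameter
$\varepsilon$ records how small the kernel is. Note that \eqref{eq:small}
holds for every parabolic kernel with $\varepsilon=T$.

\begin{theorem}\label{T:max}
Let $\gamma,\theta\ge0$ and $p>6$ satisfy $\gamma+2\theta+6/p<1$. Let $K$ be
parabolic with constant $L$, and let $\varepsilon>0$ be such that
\begin{equation}\label{eq:small}
|\kappa_k(t)|\le L\sqrt{\varepsilon/t}\qquad\text{for all $k$ and $0<t\le T$}.
\end{equation}
Let $\psi$ and $\Phi$ be progressively measurable processes such that
\[
m(s):=|\psi(s)|_{H^{-\gamma}}+\|\Phi(s)\|_{\LL_2(H,H^{-\gamma})}
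\]
belongs to $L^p(\Omega\times[0,T])$. Then
\[
\Gamma(t)=\int_0^tK(t-s)\big[\psi(s)\,ds+\Phi(s)\,dw(s)\big]
\]
has a continuous $H$-valued modification and, for every $\tau\in[0,T]$,
\begin{equation}\label{eq:max}
\E\sup_{t\le\tau}|\Gamma(t)|_H^p
\le C(\gamma,\theta,p,T)\,L^p\varepsilon^{\theta p}\int_0^\tau\E\,m(s)^p\,ds.
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $L=1$. Setting $\psi$ and $\Phi$ equal to zero after time
$\tau$, we may also assume that $\tau=T$.

Fix $0\le t<t'\le T$ and let $h=t'-t$. With the convention that $K$ vanishes
at negative times, put $R(s)=K(t'-s)-K(t-s)$, so that
\[
\Gamma(t')-\Gamma(t)=\int_0^{t'}R(s)\big[\psi(s)\,ds+\Phi(s)\,dw(s)\big].
\]
Let $r=t-s$ if $s<t$, and $r=t'-s$ if $t<s<t'$. The eigenvalues $\rho_k(s)$ of
$R(s)$ satisfy
\[
\rho_k(s)^2\le4\min\Big\{\frac1{\alpha_kr},\ \frac\varepsilon r,\
\frac hr,\ 1\Big\}.
\]
Indeed, for $s<t$ the third bound is the increment bound in
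\eqref{eq:parabolic}, and the others follow from
$|\rho_k(s)|\le|\kappa_k(r+h)|+|\kappa_k(r)|$. For $s>t$ we have
$\rho_k(s)=\kappa_k(r)$ and $h/r\ge1$.

Let $\beta=\gamma+2\theta+4/p$. The minimum of the four numbers is at most
their geometric mean with weights $\gamma$, $2\theta$, $4/p$ and $1-\beta$.
Hence
\[
\|R(s)\|_{\LL(H^{-\gamma},H)}^2=\sup_k\alpha_k^\gamma\rho_k(s)^2
\le4\,\varepsilon^{2\theta}h^{4/p}r^{-\beta}.
\]
Apply the Cauchy-Schwarz inequality to the $ds$ integral and the BDG
inequality to the $dw$ integral. Then H\"older's inequality gives
\begin{align*}
\E|\Gamma(t')-\Gamma(t)|_H^p
&\le C\,\E\Big(\int_0^{t'}\|R(s)\|_{\LL(H^{-\gamma},H)}^2\,m(s)^2\,ds
\Big)^{p/2}\\
&\le C\varepsilon^{\theta p}h^2
\Big(2\int_0^Tr^{-\frac{\beta p}{p-2}}\,dr\Big)^{\frac{p-2}2}
\int_0^T\E\,m(s)^p\,ds.
\end{align*}
The integral in $r$ is finite because $\beta<1-2/p$. The case $t=0$ of this
computation shows that the integrals defining $\Gamma$ exist in $H$.
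Kolmogorov's criterion completes the proof.
\end{proof}

\section{Well-posedness -- Proof of Theorem \ref{T:wp}}\label{S:wp}

Fix $\gamma\in(\gamma_0,1)$. By Jensen's inequality it is enough to consider
$p>6/(1-\gamma)$. Let $\XX_p$ be the Banach space of adapted processes in
$L^p(\Omega:C([0,T]:H))$. Put $a^\mu(t)=\Pi_1\Smu(t)z_0$ for $\mu>0$, and put
$a^0(t)=S(t)u_0$ and $F_0=S$. For $\mu\ge0$ define
\[
\KK^\mu(\varphi)(t)=a^\mu(t)+\int_0^tF_\mu(t-s)\,dZ_\varphi(s).
\]
The equation $\varphi=\KK^\mu(\varphi)$ is the first component of
\eqref{eq:wave-mild} if $\mu>0$, and it is \eqref{eq:heat-mild} if $\mu=0$.

\medskip\noindent\emph{The position.}
Every $F_\mu$, $\mu\ge0$, is parabolic with constant $2$. By Lemma
\ref{lem:noise} and Theorem \ref{T:max} with $\theta=0$ and $\varepsilon=T$,
the map $\KK^\mu$ sends $\XX_p$ to itself, and
\[
\E\sup_{s\le t}|\KK^\mu(\varphi_1)(s)-\KK^\mu(\varphi_2)(s)|_H^p
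\le C_0\int_0^t\E|\varphi_1(s)-\varphi_2(s)|_H^p\,ds
\]
with $C_0>0$ independent of $\mu\ge0$ and $t\le T$. Give $\XX_p$ the
equivalent norm
\[
\|\varphi\|_*^p=\sup_{t\le T}\Big(e^{-2^pC_0t}\,
\E\sup_{s\le t}|\varphi(s)|_H^p\Big).
\]
Since $C_0\int_0^te^{2^pC_0s}ds\le2^{-p}e^{2^pC_0t}$, we obtain
\begin{equation}\label{eq:contraction}
\|\KK^\mu(\varphi_1)-\KK^\mu(\varphi_2)\|_*
\le\tfrac12\|\varphi_1-\varphi_2\|_*\qquad\text{for all }\mu\ge0.
\end{equation}
Thus $\KK^\mu$ has a unique fixed point $u^\mu\in\XX_p$. We write $u=u^0$. By
\eqref{eq:contraction} and Theorem \ref{T:max},
\begin{equation}\label{eq:u-bound}
\|u\|_*\le2\|\KK^0(0)\|_*\le C(1+|u_0|_H).
\end{equation}

Uniqueness also holds without moment conditions. Let $\varphi_1,\varphi_2$ be
continuous adapted solutions, let
$\tau_n=T\wedge\inf\{t:|\varphi_1(t)|_H+|\varphi_2(t)|_H\ge n\}$, and let
$\varphi_i^n=\varphi_i(\cdot\wedge\tau_n)\in\XX_p$. By the local property of
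stochastic integrals, $\varphi_i^n=\KK^\mu(\varphi_i^n)$ on $[0,\tau_n]$.
Hence $\|\varphi_1^n-\varphi_2^n\|_*
\le\|\KK^\mu(\varphi_1^n)-\KK^\mu(\varphi_2^n)\|_*$, and
\eqref{eq:contraction} forces $\varphi_1^n=\varphi_2^n$ for every $n$. In
particular, $u^\mu$ does not depend on $p$.

\medskip\noindent\emph{The velocity.}
This step is not needed for convergence, and its bounds may depend on $\mu>0$.
By \eqref{eq:kernel}, the second component of \eqref{eq:wave-mild} is an
explicit formula for $v^\mu$:
\[
(-A)^{-1/2}\big(v^\mu(t)-\Pi_2\Smu(t)z_0\big)=\int_0^tK(t-s)\,dZ_{u^\mu}(s),
\qquad\kappa_k=\alpha_k^{-1/2}f_k'.
\]
By \eqref{eq:readoff} and \eqref{eq:ode},
\[
|\kappa_k|\le\frac{\sqrt2}{\mu\sqrt{\alpha_k}},\qquad
|\kappa_k'|\le\frac{|\kappa_k|+\sqrt{\alpha_k}\,|f_k|}\mu
\le\frac{\sqrt2}{\mu^2\sqrt{\alpha_1}}+\frac1{\mu^{3/2}}.
\]
For $0<t\le t'\le T$ we have $1\le\sqrt{T/t}$ and $t'-t\le T\sqrt{(t'-t)/t}$.
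So $K$ is parabolic, with a constant depending on $\mu$, $\alpha_1$ and $T$.
As $(-A)^{-1/2}$ is an isometry of $H^{-1}$ onto $H$, Theorem \ref{T:max}
shows that $v^\mu\in L^p(\Omega:C([0,T]:H^{-1}))$. \qed

\section{Convergence -- Proof of Theorem \ref{T:main}}\label{S:limit}

Let $0<\theta<(1-\gamma_0)/2$ and choose $\gamma\in(\gamma_0,1-2\theta)$. By
Jensen's inequality we may take $p$ so large that $\gamma+2\theta+6/p<1$.
Because $u^\mu=\KK^\mu(u^\mu)$ and $u=\KK^0(u)$, \eqref{eq:contraction} gives
\[
\|u^\mu-u\|_*\le\tfrac12\|u^\mu-u\|_*+\|\KK^\mu(u)-\KK^0(u)\|_*.
\]
Moreover,
\[
\KK^\mu(u)(t)-\KK^0(u)(t)=\big(a^\mu(t)-a^0(t)\big)
+\int_0^t(F_\mu-S)(t-s)\,dZ_u(s).
\]
By \eqref{eq:data-conv}, the first term has $H$-norm at most $3\eta_\mu$. The
kernel $F_\mu-S$ is parabolic with constant $3$, and by \eqref{eq:f-conv} it
satisfies \eqref{eq:small} with $L=3$ and $\varepsilon=\mu$. Theorem
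\ref{T:max} and Lemma \ref{lem:noise} therefore yield
\[
\|u^\mu-u\|_*\le2\|\KK^\mu(u)-\KK^0(u)\|_*
\le6\eta_\mu+C\mu^\theta(1+\|u\|_*).
\]
The norm $\|\cdot\|_*$ does not depend on $\mu$, so this and
\eqref{eq:u-bound} prove \eqref{eq:rate}. Finally, $\eta_\mu\to0$ as $\mu\to0$
by dominated convergence, which proves \eqref{eq:main}. \qed

\begin{remark}
Assumptions \ref{A:bg}--\ref{A:Q} were used only through Lemma
\ref{lem:noise}. Both theorems hold, with $\theta<(1-\gamma)/2$, whenever the
conclusion of that lemma holds for some $\gamma\in[0,1)$. For example, the
eigenfunctions need not be uniformly bounded, provided that the series in
\eqref{eq:noise1} or \eqref{eq:noise2} converge for such a $\gamma$.
\end{remark}

\end{document}
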